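# Orbifold Hamiltonian Floer theory by classical transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mak, Seyfaddini and Smith constructed bulk-deformed Hamiltonian Floer cohomology for global quotient orbifolds, with its product and PSS isomorphism, from a homotopy-coherent system of global Kuranishi charts. We give a short proof of their theorem. We add to Floer's equation an explicit multivalued term, supported on discs selected by the curve itself. This term is automatically compatible with bubbling and breaking, and the Sard–Smale theorem makes all strata regular at once. Only rigid regular curves are glued. The symplectic class need not be rational.

## 1. Statement and context

Let a finite group $\Gamma$ act symplectically on a closed symplectic manifold $(X,\omega)$, and let $Y=[X/\Gamma]$. Put $\mathcal I=\bigsqcup_{g\in\Gamma}X^g$, with the involution $\iota:X^g\to X^{g^{-1}}$. Then $H_{orb}(Y)=H^*(\mathcal I)^\Gamma$, with pairing
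$$(\alpha,\alpha')=|\Gamma|^{-1}\int_{\mathcal I}\alpha\cup\iota^*\alpha'.$$

Let $\Lambda$ be the Novikov field over a field $\mathbb K\supset\mathbb Q$, with exponents in a subgroup $\Pi\subset\mathbb R$ containing $|\Gamma|^{-1}\omega(H_2(X;\mathbb Z))$. Fix a bulk class
$$\mathfrak b=\sum_{(g)\ne(1)}\mathfrak v_{(g)}\,PD[X^g/C(g)],\qquad \mathfrak v_{(g)}\in\Lambda_{>0}.$$
We regard $\mathfrak b$ as a locally constant function on the twisted sectors, and fix $v>0$ with $\operatorname{val}\mathfrak b\ge v$.

**Theorem.** *For each nondegenerate Hamiltonian $H$ and each compatible $J$ on $Y$ there is a $\mathbb Z/2$-graded, action-filtered complex $CF(H,J;\mathfrak b)$ over $\Lambda$. It has one generator for each orientable 1-periodic orbit that bounds an orbifold disc. Its differential is a $\mathfrak b$-weighted count of perturbed orbifold Floer cylinders.*

*(A) Its cohomology $HF(H;\mathfrak b)$ is independent of $J$, of the perturbation and of $H$, up to canonical isomorphism. It does not depend on the presentation of $Y$ as a global quotient.*

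*(B) For nondegenerate $H,H',H''$, in particular for $H''=H\#H'$, there is a pair-of-pants product $HF(H;\mathfrak b)\otimes HF(H';\mathfrak b)\to HF(H'';\mathfrak b)$. There are isomorphisms $PSS:QH_{orb}(Y;\mathfrak b)\to HF(H;\mathfrak b)$ that take the bulk-deformed quantum product to this product.*

**Previous work.** For rational $[\omega]$ and discrete $\Pi$ this is the main theorem of Mak–Seyfaddini–Smith [MSS], and I know of no other proof. They build on the global charts of [AMS] and on the manifold case [BX1, Re]; see also [BX2]. Their proof constructs charts on all Floer moduli spaces, relates them at all corners by coherent homotopies, applies equivariant smoothing theory, and perturbs by induction on an integralised action. The theory without bulk insertions was studied in [Mo, GZ].

**What is new.** The perturbation of §3 replaces all of those steps. Our construction uses no thickened moduli spaces, gluing at nodes, corners, smoothing theory or induction on energy. It also removes the rationality and discreteness hypotheses. Sections 2–6 use nothing from [MSS]. Section 7 recalls their definition of the quantum product, only to prove that ours agrees with it.

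**Borrowed ideas.** Multivalued perturbations come from [FO, LT], and Salamon [Sa, §5] proposed imposing them directly on Floer's equation. Inhomogeneous terms are used as in [RT]. Marking a domain by means of the map, and averaging over orderings, is an idea of Cieliebak–Mohnke [CM], who use a Donaldson divisor. Lemma 4 uses Brody's rescaling [Br]. The PSS map is that of [PSS].

## 2. Classical background

### 2.1 Curves

All data on $X$ are $\Gamma$-invariant, and $\omega(X_H,\cdot)=dH$. A *twisted orbit* is a pair $(g,x)$, where $x$ is a trajectory of $H$ with $x(t+1)=gx(t)$. Modulo $\Gamma$, these are the 1-periodic orbits in $Y$.

A *surface* $S$ is a possibly punctured sphere with the following data:

- cylindrical ends: any number of inputs ($s\to+\infty$) and at most one output ($s\to-\infty$);
- a Hamiltonian-valued 1-form $K$ and compatible structures $J_z$, equal on each end to $H_t\,dt$ and $J$ for some nondegenerate $H$ and some $J$;
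- *constraint points* away from the ends, each with a *cycle*, meaning a smooth map $Z\to X^g$ from a closed connected oriented manifold.

There are at least two ends or constraint points in total. The *Floer cylinder* is $\mathbb R\times S^1$ with constant data. Curves on it are taken modulo translation.

A *curve* $u$ on $S$ consists of:

- a nodal surface $\pi:C\to S$, obtained by attaching trees of spheres (*bubbles*) to $S$; the *root* of a bubble is its node towards $S$;
- distinct smooth *marked points*: one over each constraint point, and an unordered set of $h=h(u)$ *bulk points*;
- an admissible $\Gamma$-cover $\Sigma\to C$ [ACV], branched only at marked points and nodes, with nontrivial monodromy at the bulk points;
- an equivariant map $u:\Sigma\to X$, asymptotic to twisted orbits;
- for each constraint, a point of $\Sigma$ with monodromy $g$ over its marked point, and a point of $Z$ with the same image in $X^g$.

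A curve is *stable* if each constant bubble has at least three special points and, on the Floer cylinder, it is not an $s$-independent cylinder without special points.

Integrals over $\Sigma$ are divided by $|\Gamma|$. Put
$$\bar\partial_Ku=(du-X_K)^{0,1},\qquad E(u)=\tfrac12\|du-X_K\|_{L^2}^2,\qquad E_{top}(u)=\int u^*\omega+d(u^*K).$$
The energy identity [MS, §8.1] gives
$$E(u)\le E_{top}(u)+R(K)+\|\bar\partial_Ku\|_{L^2}^2. \tag{1}$$
Here $R(K)$ is the integral over $S$ of the maximum over $X$ of minus the curvature of $K$. It vanishes for $K=H_t\,dt$.

### 2.2 The analysis we use

We use four standard facts about Floer's equation, for equivariant maps from $\Sigma$. On the ends this is the setting of fixed-point Floer theory [DS]. None of the facts involves virtual techniques.

**(F1) Fredholm theory** [MS, Ch. 3; Sc; CR]. Curves of one combinatorial type, with parametrised bubbles and $u\in W^{1,4}$, are covered by separable Banach charts in which $\bar\partial_K$ is a smooth Fredholm section. The *expected dimension* is its index minus the dimension of the reparametrisation group. Let $D_u$ be the linearisation with the domain fixed. On one component of $C$, the equation $D_u\xi=\zeta$ can be solved outside any given nonempty open set, with arbitrary equivariant values of $\xi$ over finitely many points. This follows from unique continuation.

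**(F2) Compactness** [RT; CR; Sa]. Let $u_n$ be bubble-free curves with bounded energy and a bounded number of marked points, including any temporary ones. A subsequence of the marked covers converges, in a smooth family, to a broken nodal cover. Suppose $\bar\partial_Ku_n=\mu_n(z,u_n)$, where the $\mu_n$ are $C^\infty$-convergent $(0,1)$-forms on the total space of this family, vanishing far out on the ends and breaking necks. Then a subsequence of $u_n$ Gromov–Floer converges to a broken curve that solves the limit equation. (Gromov's graph construction absorbs $\mu_n$.) For large $n$, the expected dimension of $u_n$ equals
$$\sum(\text{expected dimensions of the levels})+\#\text{breakings}+2\,\#\text{bubbles}.$$

**(F3) Gluing estimates** [Sa, §3.3; AD, Ch. 9; Sc]. Let two bubble-free curves solve Floer's equation outside compact sets and match at a nondegenerate orbit. Let $u_\ell$ be their pregluing with neck length $\ell$. Its error on the neck tends to zero in $L^4$. In exponential charts at $u_\ell$, uniformly in $\ell$, the derivative of $\bar\partial_K$ is Lipschitz and
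$$\|\xi\|_{W^{1,4}}\lesssim\|D_{u_\ell}\xi\|_{L^4}+\|\xi\|_{C^0(Q)},$$
where $Q$ is a fixed compact part of the two pieces. Curves that converge to the broken pair, and solve Floer's equation outside $Q$, approach $u_\ell$ in $W^{1,4}$.

**(F4) Orientations** [FH]. Each twisted orbit has a $\mathbb Z/2$-graded orientation line $\operatorname{or}(x)$, and $\Gamma$ acts on these lines. They orient the determinant lines compatibly with gluing. Compact perturbations of the operators do not affect this. We suppress the usual Koszul signs.

**Lemma 1** (cf. [SZ]). *Let $u:\mathbb C\to X$ be a twisted Floer cylinder, that is, a finite-energy solution of $\partial_su+J(\partial_tu-X_H)=0$ with $u(z+i)=gu(z)$. Suppose $\sup|\partial_su|<c$. For small $c$, uniformly for $J$ in a compact set:*

1. *If $H$ is a fixed nondegenerate Hamiltonian, then $\partial_su=0$.*
2. *If $H=\epsilon f$, with $f$ a fixed Morse function and $0\le\epsilon\le c$, then $\partial_tu=0$.*

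*Proof.* (1) All the paths $u(s,\cdot)$ are close to one twisted orbit. Hence $u$ is homotopic to a trivial cylinder and has zero energy.

(2) Pass to a finite cover on which $u$ is periodic, and put $\xi=\partial_tu$. For a Hermitian connection, $\nabla_s\xi+J\nabla_t\xi=O(c|\xi|)$. Integration by parts gives $\|\nabla\xi\|_{L^2}\lesssim c\|\xi\|_{L^2}$. In an embedding $X\subset\mathbb R^N$, $\xi$ has mean zero on each circle, so $\|\xi\|_{L^2}\lesssim\|\nabla\xi\|_{L^2}+c\|\xi\|_{L^2}$. Thus $\xi=0$. ∎

## 3. The perturbation

We assign to every curve a finite set of weighted discs, called sites. A site can appear or disappear only where its weight vanishes. We then order the sites at random and perturb each according to its place in the order. This breaks the symmetries that obstruct transversality.

### 3.1 Sites

Let $\mathbb D$ be the closed unit disc and $\delta=1/100$. Fix a smooth $\beta:[0,\infty]\to[0,1]$ that vanishes exactly on $[0,1]$ and equals $1$ on $[3/2,\infty]$.

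A *chart* $U\subset S$ is of one of two kinds.

- A *planar* chart is relatively compact and is identified holomorphically with a disc in $\mathbb C$. On it we put $s=0$.
- A *cylindrical* chart is a possibly infinite cylinder with coordinate $s+it$, on which $K=H_t\,dt$ and $J$ is constant.

A *window* is a subset $\Omega=\{n\le s<n+1\}$ of a chart, with $n\in\mathbb Z$. We write $\Omega^+=\{n-1\le s<n+2\}$.

A *frame* of a curve is either a map $\phi(w)=a+bw$ into the chart, with $0<|b|<2\delta$, or a biholomorphism from $\mathbb C$ onto a bubble over $U$ minus its root. In the second case put $a=\pi\phi(0)$ and $b=0$. We call $a$ the *centre*. The frames on a component are locally parametrised by the four-dimensional group $\mathrm{Aff}$ of complex affine maps.

The *position* of a marked point $p$ on a component is its image under the retraction of $C$ onto that component. Let $w_\phi(p)$ be the coordinate of this position in the frame $\phi$. We set $w_\phi(p)=\infty$ if the position is not in $\phi(3\mathbb D)$.

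A *probe* is a smooth $\Gamma$-invariant map $k:\mathbb C\times U\times X\to\mathbb R^4$ with bounded derivatives, supported over a compact subset of $\{|w|<1\}$. In a cylindrical chart it must be independent of $s$. With $\hat u=(\pi,u)$, put
$$W_k(\phi)=\int k\big(w,\hat u\phi(w)\big)\,dA(w),\qquad \Delta_k(\phi)=\big|\det d_{\rm id}\big(\psi\mapsto W_k(\phi\psi)\big)\big|,$$
where $\psi\in\mathrm{Aff}$. These make sense because $k$ is invariant. A change of variables gives
$$W_k(\phi\psi)=\int k\big(\psi^{-1}w,\hat u\phi(w)\big)\,|\psi'|^{-2}\,dA(w). \tag{2}$$
So near the identity all $\psi$-derivatives of $W_k(\phi\psi)$ are bounded independently of $u$ and $\phi$. They are continuous under almost-everywhere convergence of $\hat u\phi$ modulo $\Gamma$, and they vanish when $\hat u\phi$ is constant.

A *layer* consists of:

- a chart $U$ and finitely many probes;
- a smooth cutoff $\kappa:U\to[0,1]$, supported at distance at least $1$ from $\partial U$;
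- a sequence $\nu=(\nu_m)_{m\ge1}$ of smooth fields $\nu_m(r,w,x)\in T_xX$, with $\nu_m$ supported in $[0,m]\times\frac12\mathbb D\times X$ and $\|\nu\|:=\sum_m m\|\nu_m\|_{C^m}<\infty$.

The fields $\nu_m$ need not be $\Gamma$-invariant. The *candidates* of a curve in a layer are the following labelled frames:

- **(a)** for each probe $k$, the frames with $W_k(\phi)=0$;
- **(b)** for each ordered pair of marked points $p,q$, the frame with $w_\phi(p)=-2$ and $w_\phi(q)=2$, if it exists;
- **(c)** in a cylindrical chart, for each marked point $p$, the frame on $S$ with $b=\delta/2$ and $w_\phi(p)=-2$.

The *weight* of a candidate is
$$\chi(\phi)=\kappa(a)\,\beta(\delta/|b|)\,\beta(\Delta_k(\phi))\prod_p\beta(|w_\phi(p)|),$$
where the factor $\beta(\Delta_k)$ is present only in case (a). A **site** is a candidate of positive weight. A *potential site* is a candidate with $a\in\operatorname{supp}\kappa$ for which every argument of $\beta$ above is at least $1$. The disc $\phi(\mathbb D)$ of a site contains no position of a marked point, so the cover is trivial over it.

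**Lemma 2.** *Let $E'$ and $h'$ be the energy and the number of bulk points over $\Omega^+$.*

1. *The number of potential sites centred in $\Omega$ is bounded in terms of $E'$ and $h'$.*
2. *In a cylindrical chart there are none unless $E'+vh'\ge\hbar$. Here $\hbar>0$ depends only on the probes, $J$ and $v$.*

*Proof.* Types (b) and (c) are clear if $\hbar\le v$. Fix a probe and a component. By (2) the derivatives of $W$ are bounded. So $\Delta\ge1$ bounds from below the derivative of $W(\phi\psi)$ in every unit direction. Differentiating the definition of $W$ then gives
$$1\lesssim\int|d\hat u|\,g_\phi,\qquad g_\phi=\frac{1_{\phi(\mathbb D)}}{\text{radius of }\phi(\mathbb D)},$$
computed in an affine coordinate on the component.

By the inverse function theorem, zeros of $W$ with $\Delta\ge1$ are uniformly separated in $\mathrm{Aff}$. Hence each point lies in boundedly many of their discs of each dyadic size. Summing a geometric series gives $(\sum g_\phi)^2\lesssim\sum g_\phi^2$. For $n$ such frames, Cauchy–Schwarz gives $n\lesssim\|d\hat u\|_{L^2}\sqrt n$, the norm being taken over $\Omega^+$. Summing $n\lesssim\|d\hat u\|^2_{L^2}$ over the components proves (1).

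For (2), on a bubble the same inequality gives $1\lesssim\|du\|_{L^2}$. On the cylinder, differentiate in the direction of $s$-translation. Since $k$ is independent of $s$, we get $1\lesssim\int|\partial_su|\,g_\phi\lesssim\sqrt{E'}$. ∎

### 3.2 The equation

Fix finitely many layers. A **branch** $o$ of a curve is a total order on the sites of each layer, together with a lift $\tilde\phi:\mathbb D\to\Sigma$ of each site. There are finitely many branches, and we give them the uniform probability $\Pr$. Define *ranks*
$$r_m(\phi)=\sum_{\phi'\le\phi}\chi(\phi')\Big(1-\beta\big(|s(\phi')-s(\phi)|/m\big)\Big),$$
where $\phi'$ runs over sites of the same layer and $s$ is evaluated at the centre. Put
$$\nu^o(u)=\sum_{\phi}\chi(\phi)^2\sum_{m\ge1}\nu_m\big(r_m(\phi),w,u\tilde\phi(w)\big)\,d\bar w. \tag{3}$$
The term of $\phi$ is a $(0,1)$-form on $\tilde\phi(\mathbb D)$. It is extended equivariantly to the other sheets and by zero elsewhere. A *solution* is a stable curve with a branch such that
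$$\bar\partial_Ku=\nu^o(u). \tag{4}$$
Once the sites are frozen, this is an ordinary inhomogeneous Floer equation, so solutions are smooth.

We use two elementary properties of the uniform distribution. The restriction of a uniform branch to a subset of the sites is uniform. Its restrictions to disjoint subsets are independent.

**Lemma 3.** *Near any curve in a Banach chart, (4) is given by finitely many smooth Fredholm sections with constant probabilities. We call these the local branches.*

*Proof.* By (2), $W_k$ is jointly smooth in the frame and the curve. So each of the finitely many potential sites of $u$ continues smoothly to a candidate of nearby curves, with smooth weight.

These continuations include all sites of nearby curves. This is clear for types (b) and (c). For type (a), let $u_n\to u$ and let $\phi_n$ be sites of $u_n$. By Lemma 2(2) they do not escape along an end. If they had no convergent subsequence, a subsequence would converge almost everywhere to a single point of $C$. Then $\hat u_n\phi_n$ would tend to a constant and $\Delta_k(\phi_n)\to0$, a contradiction. So they subconverge to a potential site of $u$.

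Now order the potential sites and lift their points $\phi(0)$. Each choice gives a smooth section, since candidates of weight zero do not affect (3). Its linearisation is a compact perturbation of that of $\bar\partial_K$. ∎

We call (4) *regular* if every local branch, in every combinatorial type, is transverse to zero.

### 3.3 Energy

Let $\nu_\Omega$ be the part of (3) contributed by the sites of one layer centred in a window $\Omega$. It is supported over $\Omega^+$, and
$$\|\nu_\Omega\|_{L^2}\lesssim\|\nu\|\sup_\Omega\kappa. \tag{5}$$
To see this, fix $m$ and take the last site centred in $\Omega$ with $r_m\le m$. Its weight and those of all earlier sites centred in $\Omega$ add up to at most $m$. Now use $\chi^2\le\kappa\chi$ and the conformal invariance of the $L^2$ norm.

A *Floer layer* for $(H,J)$ has the whole Floer cylinder as its chart, $\kappa=1$, and $\nu$ so small that (5) gives $\|\nu_\Omega\|_{L^2}^2\le\hbar/36$. Its equation is translation invariant. By Lemma 2(2), at most $3(E+vh)/\hbar$ windows contain sites. Hence
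$$\|\nu^o(u)\|_{L^2}^2\le3\sum_\Omega\|\nu_\Omega\|^2_{L^2}\le\tfrac14(E+vh).$$

A *system* on any other surface consists of:

- on each end, a Floer layer, cut off so that $\kappa=1$ near infinity;
- finitely many *auxiliary* layers, whose cutoffs decay exponentially along the ends.

By (5), the auxiliary part of (3) is bounded in $L^2$, independently of $u$. So (1) gives, for every solution,
$$\tfrac12(E+vh)\le E_{top}+vh+R(K)+\eta. \tag{6}$$
The constant $\eta$ tends to zero with the auxiliary fields. On the Floer cylinder, $R(K)=\eta=0$.

We also use smooth families of surfaces and systems over $[0,1]$, and *gluing families* $S_\ell=S'\#_\ell S''$ for $\ell\in[\ell_0,\infty)$. In a gluing family the two glued ends have the same Floer layer. The neck carries this layer with the product of the two cutoffs. The auxiliary layers of $S'$ and $S''$ are cut off near the middle of the neck. Any further auxiliary layer has a cutoff of size $O(e^{-\ell})$. Then (6) holds uniformly in the family.

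### 3.4 There are enough sites

Call a frame *detected* if some probe has a zero of $W_k$ with $\Delta_k>1$ in a prescribed small neighbourhood of it.

**Lemma 4.** *Fix a compact set of pairs $(H,J)$ and $c>0$.*

1. *Finitely many probes detect a frame with $|b|\le\delta/2$ on every twisted Floer cylinder with $\sup|\partial_su|\ge c$.*
2. *Finitely many probes, independent of the point of $U$, detect a frame on every nonconstant equivariant $J$-holomorphic map from a cover of $\mathbb P^1$ branched at most over $0,\infty$. The frame is $w\mapsto z_0(1+bw)$, where $0<b\le\delta/2$ and $z_0$ is any maximum point of $|z||du|$.*

*Proof.* First let $y:2\mathbb D\to S^1\times X$ be smooth and an immersion at $0$. We construct a probe that detects the identity frame for $y$.

For scalar $k$, the linear map $k\mapsto dW_k({\rm id})\in\mathfrak{aff}^*$ is onto. Otherwise, testing with $k=k_1(w)F$ shows that some nonzero affine vector field annihilates $F\circ y$ on $\mathbb D$ for every invariant function $F$. Invariant functions separate the finite $\Gamma$-orbits, so $y$ would be constant along that vector field. This is impossible near $0$.

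Choose four scalar components with $\Delta_k({\rm id})>1$, and subtract a function of $w$ to make $W_k({\rm id})=0$. By (2), this probe works for all maps $C^0$-close to $y$. So finitely many probes suffice for a compact set of such maps. The same holds for maps into $X$ or into $U$.

(1) Let $|\partial_su|$ attain its maximum $M\ge c$ at $\zeta_0=s_0+it_0$, and put $b=\min(\delta/2,1/M)$. The maps
$$y(w)=\big(t_0+b\operatorname{Im}w,\ u(\zeta_0+bw)\big)$$
have bounded first derivatives, so by elliptic regularity they form a precompact set. The $s$-derivative of the second component at $0$ has length $bM\ge\min(c\delta/2,1)$. Every limit is therefore an immersion at $0$. Indeed, if the limit of $b$ is positive, the first component supplies a second independent direction. If it is zero, the second component is holomorphic.

(2) Write $z=e^{2\pi\zeta}$. Lemma 1(2) with $\epsilon=0$ bounds $M$ from below. Argue in the same way with $y(w)=u\big(\zeta_0+\frac1{2\pi}\log(1+bw)\big)$. ∎

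Call a collection of layers **sufficient** if every component of a curve that carries no site, and on which $\bar\partial_Ku=0$, is of one of the following kinds:

- **(i)** a constant bubble on which the marked points have at most one position other than the root;
- **(ii)** $S$ itself, where $S$ is a cylinder, the curve has no marked points, and $D_u$ is onto on $S$;
- **(iii)** $S$ itself, where $S=\mathbb P^1$ has $K=0$ and two constraint points, $u$ is constant on $S$, all marked points have position at the constraint points, and the cycles satisfy $Z\pitchfork\gamma\iota Z'$ for all $\gamma\in\Gamma$.

This condition does not involve $\nu$. Case (iii) occurs only in Lemma 9. Sufficient collections exist, as follows.

*Bubbles.* Take layers whose sets $\{\kappa>0\}$ cover $S$ and which contain the probes of Lemma 4(2) for all $J_z$. Suppose the marked points have at least two non-root positions on a bubble. Take one of them and a nearest other one. The open disc with these two as diameter contains no position, so they give a site of type (b). If there is at most one such position, put it at $0$. Then Lemma 4(2) gives a site unless the bubble is constant.

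*The cylinder.* Use one chart, $\kappa>0$, and the probes of Lemma 4 with $c$ from Lemma 1. Suppose there is a marked point. If another position lies at distance less than $4\delta$ from its position, a nearest one gives a site of type (b). Otherwise there is a site of type (c). If there are no marked points and no sites, then $\sup|\partial_su|<c$. So $u$ is a trivial cylinder, and (ii) holds.

*Other surfaces.* In one planar chart with $\kappa>0$ on $\{|z|\le3\delta\}$, add probes independent of $X$ with $W_k=0$ and $\Delta_k>1$ at the two frames $\pm\delta+\delta w/2$. They exist by the proof of Lemma 4. If neither frame is a site, then two distinct positions are at most $3\delta$ apart. One of them and its nearest neighbour give a site of type (b), provided $\kappa>0$ on $\{|z|\le 3\delta\}$ as chosen. So $S$ always carries a site.

Thus any system or family becomes sufficient after adding layers with $\nu=0$. This changes neither its solutions nor their probabilities.

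## 4. Compactness and transversality

**Proposition 5.** *A sequence of bubble-free solutions with $E_{top}+vh$ bounded has a subsequence converging to a broken curve whose levels are solutions. The levels on ends and necks solve the equations of the corresponding Floer layers. The same holds in families.*

*Proof.* By (6), $E$ and $h$ are bounded. By Lemma 2, so is the number of sites. Pass to a subsequence along which the labels and order of the sites are constant, the weights converge, and the differences $s(\phi'_n)-s(\phi_n)$ converge in $[-\infty,\infty]$. Then every rank converges. So the coefficient of $d\bar w$ at each site converges in $C^\infty$, as a function of $(w,x)$.

Mark the points $\phi_n(0)$ and $\phi_n(1)$ temporarily, for every site. Each $\phi_n$ then converges to a frame on the limit domain, and its coordinate $w$ extends over the total space of the family. The supports $\phi_n(\frac12\mathbb D)$ stay away from the branch points. Hence (F2) applies and gives a limit $u$, which solves the limit equation.

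By (2), the quantities $W_k$ and $\Delta_k$ converge along convergent frames, and so do the weights. Thus a limit frame of positive limit weight is a site of $u$. Conversely, every site of $u$ is the limit of exactly one of the sequences $\phi_n$. For type (a) this is the implicit function theorem, and for types (b) and (c) it is convergence of the marked points.

Frames of limit weight zero contribute nothing. These include the auxiliary sites that escape along ends or necks. Sites on different levels move infinitely far apart, so they drop out of each other's rank $r_m$ for each fixed $m$. Therefore the limit equation on each level is (4), for the restricted branch.

Finally, forget the temporary points and collapse the unstable components. These are constant bubbles or trivial cylinders. They carry no sites, and collapsing them changes no other site. ∎

**Proposition 6.**

1. *A sufficient Floer layer is regular for some arbitrarily small $\nu$.*
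2. *Take a sufficient system, or a sufficient family that is regular at its endpoints. For each layer add an auxiliary twin, with the same chart and probes and with cutoff $\theta\kappa$. Here $\theta$ decays as required in §3.3, vanishes at the endpoints of a family, and is otherwise positive. For some arbitrarily small fields in the twins, the result is regular.*

*In both cases there are then no solutions of negative expected dimension.*

*Proof.* Call the layers whose fields we are choosing *free*. Choose fields $\mu_m$, supported as in §3.1, with $m\|\mu_m\|_{C^m}\le2^{-m}$. Arrange that each member of a countable $C^0$-dense set of compactly supported fields on $(0,\infty)\times\operatorname{int}(\frac12\mathbb D)\times X$ occurs infinitely often, up to a nonzero factor. In each free layer put $\nu_m=c_m\mu_m$ with $(c_m)\in\ell^1$.

Apply the Sard–Smale theorem to countably many local branches. It suffices to show that the linearisation in $(u,c)$ is onto at every solution. Its image is closed, because it contains the image of a Fredholm operator.

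*Step 1.* Let $O$ be the union of the discs $\phi(\frac12\mathbb D)$ over all sites. Each of them is the disc of a site in a free layer. For all large $m$,
$$r_m(\phi)=\sum_{\phi'\le\phi}\chi(\phi'),$$
and these numbers are strictly increasing in $\phi$. So a field supported near one of these values of $r$ changes (3) at that site alone, and it can do so arbitrarily. Hence the image contains every equivariant $L^4$ form supported over $O$. The derivative of $\nu^o$ with respect to $u$ is also supported over $O$. It remains to solve $D_u\xi=\zeta$ outside $O$, subject to matching at the nodes and to the linearised constraints.

*Step 2.* On a component carrying a site, (F1) solves this equation with arbitrary values at the special points. So it is enough to solve it on each connected union $G$ of components without sites. These components are unperturbed, so they satisfy (i), (ii) or (iii).

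Suppose $G$ consists of bubbles. A node has trivial monodromy unless a marked point lies beyond it. By (i), all special points of $G$ with nontrivial monodromy lie along one chain, and $G$ contains at most one marked point. So the cover of $G$ is a disjoint union of trees of spheres, each mapped to a point. There $D_u$ is the standard $\bar\partial$ on a trivial bundle, which is onto. Averaging makes the solution equivariant. Subtracting a constant makes it vanish at the marked point.

In case (ii), first solve on $S$, and then on the constant unbranched trees attached to it. In case (iii), the cover of $G$ is again a union of trees of spheres. It has at most two constraints, and by transversality of the cycles they can be met by adding a constant.

*Step 3.* Each bubble of a solution either has three special points or carries a nonempty finite set of sites. So the reparametrisation group acts locally freely on the solutions of a local branch. A nonempty regular solution set therefore has expected dimension at least zero. ∎

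## 5. Counting

A *Floer datum* is a pair $(H,J)$ with a regular sufficient Floer layer. Put
$$CF(H,J;\mathfrak b)=\Big(\bigoplus_x\operatorname{or}(x)\otimes\Lambda\Big)^\Gamma,$$
where $x$ runs over the twisted orbits that bound an orbifold disc. An orbit whose stabiliser reverses $\operatorname{or}(x)$ contributes nothing, so the generators are as stated in the Theorem. If all inputs of a curve bound orbifold discs, then so does its output.

Fix a capping disc for each orbit in $Y$. Put $\mathcal A(x)=\int_xH\,dt-\int_{\rm cap}\omega$ and $\mathcal A(T^ax)=\mathcal A(x)-a$. A curve and the caps of its ends form a closed surface of area $\omega(u)\in\Pi$, and
$$E_{top}(u)=\omega(u)+\textstyle\sum\mathcal A(\text{inputs})-\mathcal A(\text{output}). \tag{7}$$

Fix a short ray at each constraint point, and use the ray $t=0$ on each end. A *rigging* of a bubble-free curve is a choice of sheet over each ray. At a constraint point the sheet must end at the chosen point of $\Sigma$. A rigged curve has no automorphisms and has a definite twisted orbit at each end.

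For a regular system on $S$, define
$$\Phi_S=|\Gamma|^{-d}\sum_{(u,o)}\Pr(o)\,T^{\omega(u)}\,\mathfrak b(u)\,\operatorname{sgn}(u,o).$$
The sum runs over rigged bubble-free solutions of expected dimension zero. Here $d$ is the number of inputs and constraint points, $\mathfrak b(u)$ is the product of the values of $\mathfrak b$ at the bulk points, and $\operatorname{sgn}(u,o)$ is the induced map of orientation lines. On the Floer cylinder this formula defines the differential $\partial$.

By Propositions 5 and 6 and the dimension formula in (F2), rigid solutions can neither bubble nor break. So only finitely many satisfy any given bound on $E_{top}+vh$, and the sum converges in $\Lambda$. By (6) and (7), $\partial$ decreases action, and $\Phi_S$ raises action by at most $R(K)+\eta$, with $\eta$ as small as we wish.

**Proposition 7.** *We have $\partial^2=0$, and each $\Phi_S$ is a chain map. Its chain homotopy class depends only on the Floer data at the ends and on the cycles. Gluing surfaces corresponds to composition, up to chain homotopy.*

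*Proof.* Let $M$ be the space of rigged bubble-free solutions of expected dimension one, in a fixed class, for a regular system or family. By Lemma 3, $M$ is locally a finite union of oriented 1-manifolds, each with a constant probability. This weighted union does not depend on the chart, since restrictions of uniform branches are uniform. A partition of unity therefore gives Stokes' theorem on $M$, as in [CMS]: the weighted signed count of its ends and boundary points is zero.

By Propositions 5 and 6 and (F2), a divergent sequence in $M$ subconverges to a pair $(u',u'')$ of rigid bubble-free solutions. Fix the translation of each Floer cylinder by a local slice. This defines a neck length $\ell$ for nearby curves.

By Lemma 2(2), all sites of curves near $u_\ell$ lie in a fixed compact part $Q$ of the two pieces. As in Lemma 3, they continue potential sites of $u'$ and $u''$. Fix a local branch $o$, with restrictions $o'$ and $o''$. Then $\nu^o$ is a smooth function of the restriction of the curve to $Q$. As $\ell\to\infty$, it converges in $C^2$ to $\nu^{o'}+\nu^{o''}$. Indeed, each rank eventually ignores the other piece, the tail of the sum over $m$ is uniformly small, and any extra auxiliary weights tend to zero.

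If $(u',o')$ or $(u'',o'')$ is not a solution, then the branch $o$ has no nearby solutions for large $\ell$. Suppose both are solutions. Then the linearisation at $u_\ell$, with the slice conditions, has index zero and is uniformly invertible. Otherwise a normalised sequence of approximate kernel elements would converge on compact sets to kernel elements of the two pieces. These vanish, which contradicts the estimate in (F3). By the implicit function theorem and (F3), there is exactly one nearby solution for each large $\ell$.

The restrictions $o'$ and $o''$ are independent, so probabilities multiply. Signs multiply by (F4). Each end arises from $|\Gamma|$ rigged pairs, one for each sheet over the neck, which accounts for the extra factor $|\Gamma|^{-1}$ in a composition. So the ends of $M$ count the relevant compositions.

Applied to the Floer cylinder, this gives $\partial^2=0$. Applied to $S$, it shows that $\Phi_S$ is a chain map.

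Two surfaces with the same data at the ends and the same cycles are joined by a path. Along it, interpolate the cutoffs of the Floer layers, and switch the auxiliary layers off near the endpoints. Proposition 6 makes this family regular, and its rigid solutions give a chain homotopy.

Finally, take a gluing family. Make it regular first at $\ell_0$, and then for all $\ell$. It gives a chain homotopy between $\Phi_{S_{\ell_0}}$ and the composition of $\Phi_{S'}$ and $\Phi_{S''}$. ∎

## 6. Proof of the Theorem

### Part (A)

By Proposition 7, cylinders interpolating between Floer data give canonical maps on cohomology, compatible with composition. In particular the map from a datum to itself is idempotent. We show that it is invertible, and hence the identity.

Compute it with constant $(H,J)$ and only cylindrical charts, using the sufficient layer for the cylinder from §3.4. Take $\eta<\hbar/2$. By (6) and Lemma 2(2), every solution with a site has $E_{top}+vh\ge\hbar/2-\eta>0$. The solutions without sites are the trivial cylinders, and they contribute the identity. So the chain map is the identity plus a map that lowers action by a fixed amount, and it is invertible.

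Now let $[X/\Gamma]=[X'/\Gamma']$. The closed manifold $X''=X\times_YX'$ has an action of $\Gamma\times\Gamma'$, and $X''\to X$ is a principal $\Gamma'$-bundle. By symmetry it suffices to compare $X$ with $X''$. Pull back a Floer datum, including its probes and fields. The correspondence $\Sigma\mapsto\Sigma\times_XX''$ identifies curves, sites, linearised operators and orientation lines. A uniform lift of a site upstairs projects to a uniform lift downstairs. For a fixed output rigging there are $|\Gamma'|$ times as many input riggings, and the normalising factor cancels this. So the two complexes are isomorphic. This proves (A).

### Part (B)

The pair of pants defines the product, which we denote by $*$. By Proposition 7 it commutes with the isomorphisms of (A). For the PSS isomorphism we need two lemmas.

**Lemma 8.** $\dim_\Lambda HF(H;\mathfrak b)\le\dim H_{orb}(Y)$.

*Proof.* By a theorem of Mayer [Ma] (see also [BL]), there is an invariant Morse function $f$ on $X$ whose Hessian at each critical point $p$ is positive definite on the invariant complement of $(T_pX)^{\Gamma_p}$.

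As in [BL], its gradient $JX_f$ is Morse–Smale for generic invariant $J$. Indeed, a flow line descending from $p$ has stabiliser exactly $\Gamma_p$. In the directions normal to $X^{\Gamma_p}$, the Hessian is positive at both ends of the line, so the normal linearisation is invertible. Along $X^{\Gamma_p}$, invariant variations of $J$ change the gradient arbitrarily near a point of the line, so the usual genericity argument applies. Taking invariants, the flow is Morse–Smale on every $X^g$.

By (A) we may take $H=\epsilon f$ with $\epsilon$ small. The twisted orbits are then the critical points of $f$ on $\mathcal I$, and we give them constant caps. Choose the probes of Lemma 4 for the whole family $0\le\epsilon\le c$, so that $\hbar$ is independent of $\epsilon$.

By Lemma 1(2), a cylinder with no sites is a gradient line in $\mathcal I$. At such a line, $D_u$ splits into the Morse operator and the part on nonzero Fourier modes. For small $\epsilon$ the latter is close to an invertible complex-linear operator [SZ, §7]. So the line is regular and has its Morse sign. In particular the layer is sufficient, and Proposition 6 applies.

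By (6) and (7), every solution with a site contributes a term of valuation at least $\hbar/2-\epsilon(\max f-\min f)$, which is positive for small $\epsilon$. Thus $\partial$ has entries in $\Lambda_{\ge0}$. Modulo $\Lambda_{>0}$ it is the differential of the $\Gamma$-invariant Morse complex of $\mathcal I$. The rank of a matrix is at least the rank of its reduction, which proves the lemma. ∎

For a cycle $Z$, let $\alpha_Z\in H_{orb}(Y)$ be the $\Gamma$-average of its Poincaré dual. By Thom's theorem these classes span $H_{orb}(Y)$. Write $\langle Z,Z'\rangle$ and $\langle Z,Z',Z''\rangle$ for $\Phi_S\in\Lambda$, where $S=\mathbb P^1$ has two or three constraint points.

Take $K=0$ and constant $J$. With three constraint points, the unperturbed stable curves are exactly the genus-zero orbifold stable maps with $3+h$ marked points. So $\langle Z,Z',Z''\rangle$ is the $\mathfrak b$-deformed three-point Gromov–Witten invariant, and the quantum product $\star$ is given by
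$$(\alpha_Z\star\alpha_{Z'},\alpha_{Z''})=\langle Z,Z',Z''\rangle. \tag{8}$$
We show below that the right side is a trilinear function of the classes, and in §7 that $\star$ is the product of [MSS].

**Lemma 9.** *If $Z\pitchfork\gamma\iota Z'$ for all $\gamma$, then $\langle Z,Z'\rangle=(\alpha_Z,\alpha_{Z'})$.*

*Proof.* Put the constraint points at $0$ and $\infty$. Use the two planar charts $\delta z$ and $\delta/z$, with radial cutoffs positive on $|z|\le2$ and $|z|\ge1/2$ respectively. Use only the probes of Lemma 4(2).

These layers are sufficient. Bubbles are treated as in §3.4. If a marked point has a position on $S$ other than $0,\infty$, then the nearest such position to $0$, or the nearest to $\infty$, gives a site of type (b). Otherwise Lemma 4(2) gives a site in one of the two charts, unless (iii) holds. Apply Proposition 6 with $\theta=1$.

The resulting equation is invariant under rotation of $\mathbb P^1$. A rigid solution is isolated in its local branch, so it is fixed by rotation. It therefore has no bulk points and no sites, and so it is constant. The constant solutions contribute $|\Gamma|^{-2}\sum_\gamma Z\cdot\gamma\iota Z'=(\alpha_Z,\alpha_{Z'})$. ∎

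The plane with one constraint point and an output defines a class $P(Z)\in HF(H;\mathfrak b)$, of the same parity as $\alpha_Z$. The plane with one constraint point and an input defines a functional $P^\vee(Z)$ on $HF(H;\mathfrak b)$. Proposition 7 gives
$$P^\vee(Z')\big(P(Z)\big)=\langle Z,Z'\rangle,\qquad P^\vee(Z'')\big(P(Z)*P(Z')\big)=\langle Z,Z',Z''\rangle. \tag{9}$$

Choose cycles $Z_i$ and $Z'_j$ that represent two bases of $H_{orb}(Y)$ and are transverse as in Lemma 9. The matrix $P^\vee(Z_j')(P(Z_i))$ is the matrix of the Poincaré pairing, so it is invertible. By Lemma 8, the $P(Z_i)$ form a basis of $HF(H;\mathfrak b)$, and the $P^\vee(Z_j')$ form a basis of its dual. Hence $PSS(\alpha_{Z_i})=P(Z_i)$ defines an isomorphism.

Given any other cycle $Z$, choose the $Z_j'$ transverse to it as well. Lemma 9 then shows that $P(Z)=PSS(\alpha_Z)$. In the same way, $P^\vee(Z')\circ PSS=(\,\cdot\,,\alpha_{Z'})$ for every $Z'$. The second identity in (9) now shows that (8) is well defined and that
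$$PSS(\alpha)*PSS(\alpha')=PSS(\alpha\star\alpha').$$
This proves (B). ∎

## 7. The quantum product is that of [MSS]

Assume that $[\omega]$ is rational. Fix a class of closed curves and three cycles, so that the compact space $\overline M$ of unperturbed constrained stable maps has expected dimension zero. Ordering the bulk points accounts for the factor $1/h!$ in the usual formula for the product.

We recall how [MSS, §3.2] defines the corresponding number. Let $B$ be the space of triples $(p,u,F)$ as follows:

- $p$ lies in a smooth manifold $\mathcal F$ of marked admissible covers $\Sigma_p$ embedded in a projective space;
- $u:\Sigma_p\to X$ is equivariant and satisfies the constraints;
- $F$ is an equivariant basis of $H^0(L_u)$, where $L_u$ is built from the log canonical bundle and the pullback of a line bundle on $X$.

A compact group $G$ acts on $B$ with finite stabilisers. There is a continuous equivariant section $\sigma$ of a bundle $E'$ pulled back from $\mathcal F$. Its vanishing says that $F$ is orthonormal and that $p$ is the embedding defined by $F$. So over a given curve, $\sigma$ vanishes on a single $G$-orbit, along which it has degree one.

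There are also nested $G$-representations $V_\mu$ and a linear map $\lambda$ from their union onto a dense space of inhomogeneous terms on the universal curve. The global chart is
$$\mathcal T=\{(p,u,F,e)\in B\times V_\mu:\ \bar\partial u+\lambda(e)=0\},$$
with $\mu$ so large that this equation is regular near the zeros of $(\sigma,e)$. The invariant is the Euler number of the section $(\sigma,e)$ on $\mathcal T/G$.

**Proposition 10.** *This Euler number equals our count in the same class.*

*Proof.* Consider the functions $\int_{\Sigma_p}\psi(z,u(z),F(z))$, where $\psi$ is smooth, $z$ lies in the universal curve, and we integrate with the Fubini–Study area form. They are continuous on $B$, smooth on each stratum, and separate points.

By the Peter–Weyl theorem and compactness, finitely many of them give an equivariant map $B\to\mathcal F\times A$, with $A$ a representation, such that $G$ has finite stabilisers near the image of the zero set. There the quotient is a smooth orbifold. Let $V$ be a Banach completion of $\bigcup V_\mu$ on which $\lambda$ takes smooth values. Finitely many orbifold charts and bump functions give a Banach space of multisections $\tau=(\tau_1,\tau_2)$ of $E'\oplus V$, in which each branch takes arbitrary values at each point near that image. Pull these back, and consider on $B/G$ the equations
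$$\bar\partial u+\lambda(\tau_2)=\nu^o(u),\qquad \sigma=\tau_1. \tag{10}$$

Work in a small closed neighbourhood $N$ of the zero set. By (F2), the solutions in $N$ of the first equation, for small parameters, form a relatively compact set. On its closure, approximate $\sigma$ uniformly by an equivariant section that is smooth on strata, using the Stone–Weierstrass theorem. This changes neither the Euler number nor the degree on fibres.

By compactness, for small $\nu$ and $\tau$ the solutions of (10) avoid $\partial N$. Also, all bubble-free solutions of (4) are then so close to $\overline M$ that $\sigma$ has degree one on their fibres in $N/G$. We compare two choices of small parameters.

1. Take $\nu=0$ and generic $\tau$ with $\tau_2$ valued in $V_\mu$. The solutions of (10) are the zeros of $(\sigma,e)-\tau$ on $\mathcal T/G$. By Sard's theorem on each stratum, they are bubble-free and nondegenerate. Their weighted count is the Euler number.
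2. Take $\nu$ regular, $\tau_2=0$ and $\tau_1$ generic. The first equation is (4), and the second has total weight one over each of its solutions. The weighted count is ours.

Since $\lambda(V)$ is dense, the linearisation of (10) is onto on every stratum when $\tau$ is allowed to vary. So a generic path between the two choices is regular on every stratum. Nodal strata have codimension at least two, and hence contain no solutions. The solutions form a compact weighted 1-manifold as in Proposition 7, and Stokes' theorem shows that the two counts agree. ∎
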